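\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[]{Components of Prym varieties via the trace map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hausel and Pauly on the group of connected components of the Prym variety of an arbitrary spectral cover $X \ra C$. The exponential sequence identifies this group with the cokernel of the trace $H^1(X,\ZZ) \ra H^1(C,\ZZ)$, and Poincar\'e duality computes the cokernel. The argument applies to every finite flat cover of $C$. We also give a short proof of their description of the endoscopic loci.
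\end{abstract}

\maketitle

\section{Introduction}

Each fiber of the $\SL_n$-Hitchin fibration carries an action of the Prym variety of the corresponding spectral curve, and the components of this Prym variety govern the endoscopic part of the cohomology. The group of components was described by Ng\^o \cite{N} for integral spectral curves, by Chaudouard and Laumon \cite{CL} for reduced ones, and by Hausel and Pauly \cite{HP} in general. In this paper we reprove the general result by a computation in integral cohomology, where the nilpotent structure is seen only through the multiplicities.

\bigskip

We first fix the notation. Let $C$ be a smooth connected complex projective curve of genus $g$, and let $\pi : X \ra C$ be finite and flat of degree $n \geq 1$. The main example is a \emph{spectral cover}, that is, a divisor
\begin{equation} \label{spectral}
t^n + a_1 t^{n-1} + \cdots + a_n = 0, \qquad a_j \in H^0(C,M^j),
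\end{equation}
in the total space $|M|$ of a line bundle $M$ over $C$, where $t$ is the tautological coordinate. The spectral cover $t^n = 0$ is called $C_n$.

Let $X_i^{red}$ be the reduced irreducible components of $X$, and let $m_i$ be their multiplicities, i.e., the lengths of the local rings of $X$ at its generic points. Let $Y_i$ be the normalization of $X_i^{red}$. It comes with maps $\nu_i : Y_i \ra X$ and $\pi_i = \pi \circ \nu_i : Y_i \ra C$. We set $d_i = \deg \pi_i$ and
$$ K_i = \ker \left( \pi_i^* : \Pic^0(C) \ra \Pic^0(Y_i) \right), \qquad K = \bigcap_i \, [m_i]^{-1}(K_i), $$
where $[m]$ is multiplication by $m$ on $\Pic^0(C)$. Here $\Pic^0$ stands for the identity component of the Picard scheme. The Prym variety is the full kernel of the norm map,
$$ \Prym(X/C) = \ker \left( \Nm_{X/C} : \Pic^0(X) \lra \Pic^0(C) \right). $$
For spectral covers the following statement is \cite[Theorem 1.1]{HP}.

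\begin{thm} \label{main}
Let $\pi : X \ra C$ be finite and flat of degree $n$.
\begin{enumerate}
\item The group $K$ is finite, and there is a canonical isomorphism
$$ \pi_0(\Prym(X/C)) \cong \widehat{K} = \Hom(K,\CC^*). $$
\item The homomorphism
$$ \Phi : \Pic^0(C)[n] \lra \pi_0(\Prym(X/C)), $$
which sends an $n$-torsion line bundle $\gamma$ to the component containing $\pi^* \gamma$, is surjective. Hence $\Prym(X/C)$ has at most $n^{2g}$ components.
\item Let $g \geq 1$. Then $\Phi$ is an isomorphism if and only if $X^{red} \ra C$ is an isomorphism. For a spectral cover this means that $X \cong C_n$ over $C$, and when $a_1 = 0$ it means that $X = C_n$ in $|M|$.
\end{enumerate}
\end{thm}

The assumption $g \geq 1$ in (3) is tacit in \cite{HP}. It is necessary, since for $g=0$ the source and target of $\Phi$ are trivial for every $X$.

\bigskip

The proof in \cite{HP} blows up the surface $|M|$ in order to replace $X$ by a disjoint union of multiple curves with smooth support. It uses the unipotent and toric parts of the Picard groups to show that the successive pull-back maps have connected kernels, follows the norm through each step, and ends with the duality theory of abelian varieties. We know of no other proof for non-reduced curves, and later work such as \cite{dC,MS} refers to this one.

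The proof below needs no blow-ups, no structure theory of Picard groups and no dual abelian varieties. We apply the exponential sequence to $X$ itself. The norm then becomes a linear map, the trace, and one sees at once that
$$ \pi_0(\Prym(X/C)) = \mathrm{coker} \left( H^1(X,\ZZ) \lra H^1(C,\ZZ) \right). $$
Part (2) is immediate from this, and parts (1) and (3) follow from the intersection pairing on the Riemann surfaces $C$ and $Y_i$.

The ingredients have precedents. For smooth $X$ it is classical to study the kernel of the norm through homology lattices, see e.g. \cite{Ka}. Bradlow, Branco and Schaposnik \cite[Proposition 40]{BBS} use an exponential sequence to study Prym schemes of certain non-reduced double covers. The adjointness of norm and pull-back is used by de Cataldo \cite{dC} to polarize the Tate module of the Prym variety of an arbitrary spectral curve. Our identity \eqref{traces} is the additive form of the norm formulas in \cite[\S 3.2]{HP}, and like them it is checked at the generic point of $C$.

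\bigskip

The second theorem of \cite{HP} also admits a direct proof. Let $\Gamma \subset \Pic^0(C)[n]$ be cyclic of order $d$, and let $\varphi : D = \Spec(\bigoplus_{L \in \Gamma} L) \ra C$ be the associated \'etale Galois cover. Its Galois group $G$ has order $d$ and acts on $|\varphi^* M|$.

\begin{thm}[{\cite[Theorem 1.2]{HP}}] \label{endo}
Let $X \subset |M|$ be a spectral cover of degree $n$. Then $\Gamma \subset K$ if and only if there is a spectral cover $Z \subset |\varphi^* M|$ of degree $n/d$ over $D$ such that, as divisors,
\begin{equation} \label{normdiv}
X \times_C D = \sum_{\sigma \in G} \sigma(Z).
\end{equation}
\end{thm}

Condition \eqref{normdiv} says that the characteristic $(a_1,\ldots,a_n)$ lies in the endoscopic locus called $\AAA_\Gamma$ in \cite{HP}, or $\AAA_\Gamma^0$ when $a_1 = 0$.

\bigskip

Section 2 collects the standard facts that we use, and section 3 compares the norm with the trace. Theorem \ref{main} is proved in section 4. Section 5, which is independent of sections 2--4, contains the proof of Theorem \ref{endo}.

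\bigskip

{\em Notation:} Cohomology is taken in the classical topology. By GAGA this affects neither Picard groups nor coherent cohomology. We write $\ee(f) = \exp(2\pi\sqrt{-1}\, f)$, and for a projective curve $Z$ we put
$$ \Lambda_Z = H^1(Z,\ZZ), \qquad V_Z = H^1(Z,\cO_Z). $$

\section{Preliminaries}

\subsection{The exponential sequence}

Let $Z$ be a complex projective curve, possibly reducible and non-reduced. The sequence
$$ 0 \lra \ZZ \lra \cO_Z \stackrel{\ee}{\lra} \cO_Z^* \lra 0 $$
is exact. It gives an inclusion $\Lambda_Z \subset V_Z$ and an isomorphism of complex Lie groups
\begin{equation} \label{pic}
\Pic^0(Z) = V_Z / \Lambda_Z,
\end{equation}
compatible with pull-backs (see e.g. \cite[\S II.2]{BHPV}). We write $[v]$ for the class of $v \in V_Z$.

Nilpotents cause no difficulty here. The series $\exp$ and $\log$ are inverse bijections between $\mathfrak{m}$ and $1 + \mathfrak{m}$ in any local analytic algebra with maximal ideal $\mathfrak{m}$. Applied to the stalks, this gives exactness. Applied to the local factors of the finite-dimensional algebra $H^0(Z,\cO_Z)$, it shows that $\ee$ is onto on global sections, so that $\Lambda_Z$ injects into $V_Z$. Finally, $V_Z \ra \Pic(Z)$ is, up to a scalar, the exponential map of the commutative Lie group $\Pic(Z)$, so it is open with image $\Pic^0(Z)$.

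\subsection{Smooth curves}

If $Z$ is smooth and connected, then $V_Z = \Lambda_Z \otimes \RR$, and by Poincar\'e duality the cup product $\Lambda_Z \times \Lambda_Z \ra H^2(Z,\ZZ) = \ZZ$ is unimodular. We denote its $\RR$-bilinear extension to $V_Z$ by $\langle \ , \ \rangle_Z$. Unimodularity says that the map
\begin{equation} \label{char}
\Pic^0(Z) \lra \Hom(\Lambda_Z, U(1)), \qquad [v] \mapsto \ee(\langle \, \cdot \, , v \rangle_Z),
\end{equation}
is an isomorphism. We also recall that pull-back by a map of degree $d$ between such curves is multiplication by $d$ on $H^2 = \ZZ$.

\subsection{Normalization}

\begin{lem} \label{onto}
The map $(\nu_i^*)_i : \Lambda_X \ra \bigoplus_i \Lambda_{Y_i}$ is surjective.
\end{lem}

\begin{proof}
The map $\nu : \bigsqcup_i Y_i \ra X$ is finite and surjective, and it is a homeomorphism over the complement of a finite set. So $\ZZ \ra \nu_* \ZZ$ is injective, and its cokernel has finite support and hence no $H^1$. Thus $H^1(X,\ZZ)$ surjects onto $H^1(X, \nu_* \ZZ) = \bigoplus_i \Lambda_{Y_i}$.
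\end{proof}

\section{The norm map and the trace}

\subsection{Definition}

Let $q : Z \ra C$ be finite and flat of degree $d$. A local section of $q_* \cO_Z$ acts by multiplication on the rank $d$ vector bundle $q_* \cO_Z$. Taking trace and determinant gives sheaf homomorphisms
$$ \tr_Z : q_* \cO_Z \lra \cO_C, \qquad N_Z : q_* \cO_Z^* \lra \cO_C^*. $$
Since $q$ is finite, $q_*$ is exact and preserves cohomology. By definition \cite[\S 6.5]{EGA2}, $\Nm_{Z/C}$ is the map induced by $N_Z$ on $H^1$.

The matrix identity $\det \exp A = \exp \tr\, A$, applied in each fiber of $q_* \cO_Z$, gives $N_Z \circ \ee = \ee \circ \tr_Z$. In particular $\tr_Z$ maps $q_* \ZZ$ to $\ZZ$. We write $T_Z$ for the maps induced by $\tr_Z$ on cohomology, with coefficients in $\cO$ or in $\ZZ$. Thus $T_Z : V_Z \ra V_C$ is linear, and
\begin{equation} \label{lift}
T_Z(\Lambda_Z) \subset \Lambda_C, \qquad \Nm_{Z/C}[z] = [T_Z z], \qquad T_Z \circ q^* = d.
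\end{equation}
The last relation holds in every degree, because $\tr_Z(1) = d$.

\subsection{Adjunction}

\begin{lem} \label{adj}
We have $n = \sum_i m_i d_i$, and for all $x \in \Lambda_X$ and $v \in V_C$
$$ \langle T_X x, v \rangle_C = \sum_i \langle \nu_i^* x, \, m_i \pi_i^* v \rangle_{Y_i}. $$
\end{lem}

\begin{proof}
The generic fiber of the algebraic vector bundle $\pi_* \cO_X$ is the product of the local rings of $X$ at its generic points. By the definition of $m_i$, the $i$-th factor has a filtration by ideals with $m_i$ successive quotients, each isomorphic to the residue field $\CC(Y_i)$. Traces add up along a filtration, so
\begin{equation} \label{traces}
\tr_X = \sum_i m_i \, \tr_{Y_i} \circ \nu_i^*
\end{equation}
at the generic point of $C$. Both sides are maps of vector bundles $\pi_* \cO_X \ra \cO_C$, so they agree everywhere. Evaluating at $1$ gives $n = \sum_i m_i d_i$, and passing to $H^1$ gives $T_X = \sum_i m_i T_{Y_i} \circ \nu_i^*$.

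It remains to see that $\langle T_{Y_i} y, v \rangle_C = \langle y, \pi_i^* v \rangle_{Y_i}$ for $y \in \Lambda_{Y_i}$. By linearity we may take $v \in \Lambda_C$. Cup product with $v$ commutes with the map induced by the sheaf homomorphism $\tr_{Y_i} : \pi_{i*} \ZZ \ra \ZZ$, that is,
$$ T_{Y_i}(y) \cup v = T_{Y_i}(y \cup \pi_i^* v). $$
On $H^2 = \ZZ$ both $\pi_i^*$ and $T_{Y_i} \circ \pi_i^*$ are multiplication by $d_i$. So $T_{Y_i}$ is the identity of $\ZZ$ in that degree, and the claim follows.
\end{proof}

\section{The components of $\Prym(X/C)$}

We now prove Theorem \ref{main}. Write $T = T_X$.

\subsection{Part (1)}

By \eqref{pic} and \eqref{lift} we have $\Prym(X/C) = T^{-1}(\Lambda_C)/\Lambda_X$. Since $T \circ \pi^* = n$, the linear map $T : V_X \ra V_C$ is surjective and $T\Lambda_X \supset n\Lambda_C$. Hence $T$ induces a continuous surjection of $\Prym(X/C)$ onto the finite discrete group $\Lambda_C/T\Lambda_X$. The kernel of this surjection is the image of the vector space $\ker T$, so it is connected. Therefore
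\begin{equation} \label{coker}
\pi_0(\Prym(X/C)) \stackrel{\sim}{\lra} \Lambda_C/T\Lambda_X, \qquad [x] \mapsto Tx .
\end{equation}

By \eqref{char}, the characters of $\Lambda_C/T\Lambda_X$ are the classes $[v] \in \Pic^0(C)$ with $\langle T\Lambda_X, v \rangle_C \subset \ZZ$. Using first Lemmas \ref{adj} and \ref{onto}, and then \eqref{char} for the curves $Y_i$, we find
\begin{align*}
\langle T\Lambda_X, v \rangle_C \subset \ZZ
& \iff \langle \Lambda_{Y_i}, \, m_i \pi_i^* v \rangle_{Y_i} \subset \ZZ \ \text{ for all } i \\
& \iff \pi_i^* [m_i v] = 0 \text{ in } \Pic^0(Y_i) \ \text{ for all } i \\
& \iff [v] \in K.
\end{align*}
So $K$ is the character group of the finite abelian group $\pi_0(\Prym(X/C))$, and (1) follows by biduality. Explicitly, the component of $[x]$ corresponds to the character $[v] \mapsto \ee(\langle Tx, v \rangle_C)$ of $K$.

\subsection{Part (2)}

The $n$-torsion points of $\Pic^0(C)$ are the classes $[\lambda/n]$ with $\lambda \in \Lambda_C$, and $T\pi^*(\lambda/n) = \lambda$. Thus \eqref{coker} identifies $\Phi$ with the projection
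$$ \Lambda_C/n\Lambda_C \lra \Lambda_C/T\Lambda_X. $$
This map is surjective, and its source has order $n^{2g}$.

\subsection{Part (3)}

By (1) and (2), the group $K$ is killed by $n$, and $\Phi$ is an isomorphism if and only if $K = \Pic^0(C)[n]$. If $X^{red} \ra C$ is an isomorphism, then there is a single component, with $m_1 = n$ and $K_1 = 0$, so this equality holds.

Conversely, assume that $K = \Pic^0(C)[n]$. Since $g \geq 1$, there are $u, v \in \Lambda_C$ with $\langle u, v \rangle_C = 1$. The classes $[u/n]$ and $[v/n]$ lie in $K$, so $\frac{m_1}{n} \pi_1^* u$ and $\frac{m_1}{n} \pi_1^* v$ lie in $\Lambda_{Y_1}$. Their cup product
$$ \frac{m_1}{n} \cdot \frac{m_1 d_1}{n} $$
is therefore an integer. Both factors lie in $(0,1]$, because $n = \sum_i m_i d_i$. Hence $m_1 = n$, $d_1 = 1$ and $X$ is irreducible. The map $X^{red} \ra C$ is then finite and birational onto a smooth curve, so it is an isomorphism.

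For a spectral cover, $X^{red} \ra C$ is an isomorphism exactly when $X^{red}$ is the graph of a section $\alpha \in H^0(C,M)$, i.e., when \eqref{spectral} reads $(t-\alpha)^n = 0$. In that case translation by $\alpha$ identifies $C_n$ with $X$, and $\alpha = -a_1/n$ vanishes if $a_1$ does. This proves Theorem \ref{main}. \qed

\section{Endoscopic loci}

We prove Theorem \ref{endo}. Put $E_i = X_i^{red} \times_C D$. This is an \'etale $G$-cover of the integral curve $X_i^{red}$. So it is reduced, its normalization is $Y_i \times_C D$, and $G$ permutes its irreducible components transitively. The number of these components is
$$ h^0(Y_i \times_C D, \cO) = \sum_{L \in \Gamma} h^0(Y_i, \pi_i^* L) = |\Gamma \cap K_i|, $$
because a non-trivial line bundle of degree $0$ on $Y_i$ has no non-zero section. Hence the stabilizer of any component $W$ of $E_i$ has order $e_i = [\Gamma : \Gamma \cap K_i]$, and
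$$ \sum_{\sigma \in G} \sigma(W) = e_i E_i, \qquad \text{whereas} \qquad X \times_C D = \sum_i m_i E_i. $$
It follows that \eqref{normdiv} holds for some effective divisor $Z$ if and only if $e_i$ divides $m_i$ for all $i$. Since $\Gamma/(\Gamma \cap K_i)$ is cyclic of order $e_i$, this is equivalent to $[m_i](\Gamma) \subset K_i$ for all $i$, that is, to $\Gamma \subset K$.

Finally, an effective divisor $Z$ satisfying \eqref{normdiv} has degree $n/d$ over $D$ and is automatically a spectral cover. Indeed, take an affine open subset of $D$ on which $\varphi^* M$ is trivial. By Gauss's lemma, $Z$ is cut out over it by a unique monic factor of the equation of $X \times_C D$. By uniqueness these factors glue to an equation of the form \eqref{spectral}. \qed

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven: {\em Compact complex surfaces}, second edition, Springer (2004)

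\bibitem[BBS]{BBS} S.B. Bradlow, L.C. Branco, L.P. Schaposnik: Orthogonal Higgs bundles with singular spectral curves, arXiv:1909.03994

\bibitem[dC]{dC} M.A. de Cataldo: A support theorem for the Hitchin fibration: the case of $\SL_n$, Compositio Math. 153 (2017), arXiv:1601.02589

\bibitem[CL]{CL} P.-H. Chaudouard, G. Laumon: Le lemme fondamental pond\'er\'e. II. \'Enonc\'es cohomologiques, Ann. of Math. 176 (2012), arXiv:0912.4512

\bibitem[G]{EGA2} A. Grothendieck: \'El\'ements de g\'eom\'etrie alg\'ebrique II, Publ. Math. IH\'ES 8 (1961), 5--222

\bibitem[HP]{HP} T. Hausel, C. Pauly: Prym varieties of spectral covers, Geom. Topol. 16 (2012), 1609--1638, arXiv:1012.4748 (we follow the numbering of the arXiv version)

\bibitem[Ka]{Ka} V. Kanev: Hurwitz spaces of triple coverings of elliptic curves and moduli spaces of abelian threefolds, arXiv:math/0207305

\bibitem[MS]{MS} D. Maulik, J. Shen: Endoscopic decompositions and the Hausel--Thaddeus conjecture, Forum Math. Pi 9 (2021), arXiv:2008.08520

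\bibitem[N]{N} B.C. Ng\^o: Fibration de Hitchin et endoscopie, Invent. Math. 164 (2006), 399--453

\end{thebibliography}

\end{document}
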